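\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\usepackage[parfill]{parskip}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\sann}{\underline{\mathrm{ann}}}
\newcommand{\arann}{\mathrm{ARann}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\p}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
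\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\title{Uniform powers of Auslander-Reiten annihilators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Esentepe proved that the Auslander-Reiten annihilator of a maximal Cohen-Macaulay module equals its stable annihilator when the ring is a Gorenstein isolated singularity of dimension $d\geq 2$. We extend this theorem to non-isolated singularities: if the non-free locus of the module has codimension $c\geq2$, then the $(d-c+1)$st power of the first ideal lies in the second. Over a normal Gorenstein ring, the exponent $2d-1$ works for all finitely generated modules. Both exponents are optimal. We also prove that every Noetherian normal local ring admits one exponent which works for all its finitely generated modules, and we give such an exponent explicitly in the Cohen-Macaulay case. This is a uniform version of Kimura's theorem that normal rings satisfy the Auslander-Reiten Conjecture.
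\end{abstract}

\maketitle

\section{Introduction}

In 1975, Auslander and Reiten \cite{AR} proposed a test for projectivity of modules over Artin algebras in terms of self-extensions. A counterexample among finite dimensional algebras has recently been announced \cite{OpenAI}. This paper is concerned with the commutative form of the problem.

\textbf{The Auslander-Reiten Conjecture.} A finitely generated module $M$ over a commutative Noetherian local ring $R$ is free as soon as $\Ext^{i}_R(M,M\oplus R)$ vanishes for every $i>0$.

The conjecture is known for complete intersections \cite{ADS}, and for graded modules over reduced Gorenstein positively graded algebras \cite{Lyle}. For normal rings it was established in stages. Huneke and Leuschke treated excellent Cohen-Macaulay normal rings containing $\mathbb{Q}$ \cite{HL}, Araya the Gorenstein ones \cite{Araya}, and Kimura, Otake and Takahashi all Cohen-Macaulay ones \cite{KOT}. Kimura then proved it for every normal ring \cite{Kimura}. We study what remains of these theorems when the Ext-modules are annihilated by an ideal instead of being zero.

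\begin{chunk}
\textbf{Two annihilators.} The \textit{stable annihilator} $\sann_R(M)$ consists of those $r\in R$ for which multiplication by $r$ on $M$ factors through a free module. Esentepe \cite{Esentepe} introduced the \textit{Auslander-Reiten annihilator}
\[
\arann_R(M)=\bigcap_{i>0}\ann_R\Ext_R^i(M,M\oplus R),
\]
which contains $\sann_R(M)$, and asked when the two ideals are equal. The main theorem of \cite[Section 3]{Esentepe} gives equality if $R$ is Gorenstein of dimension at least $2$ and $M$ is maximal Cohen-Macaulay and free on the punctured spectrum. Lyle and Maitra \cite{LM} showed that equality can fail for the canonical module of a numerical semigroup ring.
\end{chunk}

\begin{chunk}
\textbf{The question of uniformity.} If $R$ is normal, then Kimura's theorem, applied to the localisations of $R$, shows that the two ideals have the same radical. Hence some power of $\arann_R(M)$ stably annihilates $M$. This argument gives no control on the exponent.
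\begin{question}\label{question}
Is there an integer $e$, independent of $M$, with $\arann_R(M)^e\subseteq\sann_R(M)$? How small can it be?
\end{question}
It is not possible to take $e=1$ in general, even under strong assumptions.
\begin{example}
Let $R$ be the local ring at the origin of
\[
\CC[t,x_1,y_1,x_2,y_2]/(x_1y_1-t^2,\ x_2y_2-t^2).
\]
This is a normal complete intersection of dimension $3$. The ideal $M=(t,x_1)(t,x_2)$ is maximal Cohen-Macaulay, and $t$ belongs to $\arann_R(M)$ but not to $\sann_R(M)$. See Example \ref{ex-mcm}.
\end{example}
\end{chunk}

\begin{chunk}
\textbf{Cohen-Macaulay rings.} In Section 3, we answer Question \ref{question} for Gorenstein rings. We write $\tau^{[p,q]}$ for the truncation of a complex to cohomological degrees $p,\ldots,q$, and $\ann_{\DD(R)}$ for the ideal of elements which act as zero on a complex in the derived category.

\begin{introtheorem}\label{intro-gorenstein}
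Let $R$ be a Gorenstein local ring of dimension $d\geq2$.
\begin{enumerate}
\item If $M$ is a non-free maximal Cohen-Macaulay module whose non-free locus has codimension $c\geq2$, then
\[
\prod_{i=c-1}^{d-1}\ann_R\Ext^i_R(M,M)\ \subseteq\ \sann_R(M)\ =\ \ann_{\DD(R)}\tau^{[c-1,d-1]}\RHom_R(M,M).
\]
In particular, $\arann_R(M)^{d-c+1}\subseteq\sann_R(M)$.
\item If $R$ is normal, then $\arann_R(M)^{2d-1}\subseteq\sann_R(M)$ for every finitely generated module $M$.
\end{enumerate}
For all $2\leq c\leq d$, neither exponent can be lowered, even among normal rings.
\end{introtheorem}

Esentepe's theorem is the case $c=d$ of (1). For rings which are not Gorenstein, the Cohen-Macaulay type enters the exponent.

\begin{introtheorem}\label{intro-cm}
Let $R$ be a Cohen-Macaulay local ring of dimension $d\geq1$ and type $\rho$.
\begin{enumerate}
\item If $R$ is normal, then $\arann_R(M)^{d+\rho(3d-1)}\subseteq\sann_R(M)$ for every finitely generated module $M$.
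\item If $R$ is generically Gorenstein and has a canonical module $\omega$, then the trace ideal $\tr(\omega)$ contains $\prod_{i=1}^d(\ann_R\Ext^i_R(\omega,R))^{\rho}$.
\end{enumerate}
\end{introtheorem}

When the Ext-modules in (2) vanish, one recovers the generically Gorenstein case of the Tachikawa Conjecture \cite{ABS,HH}. The comparison of their annihilators with $\tr(\omega)$ goes back to Dao, Kobayashi and Takahashi \cite{DKT}.
\end{chunk}

\begin{chunk}
\textbf{Normal rings.} In Section 4, we remove the Cohen-Macaulay hypothesis.

\begin{introtheorem}\label{intro-normal}
For every Noetherian normal local ring $R$ there is an integer $e$ such that
\[
\arann_R(M)^e\subseteq\sann_R(M)\subseteq\arann_R(M)
\]
for all finitely generated $R$-modules $M$.
\end{introtheorem}

Kimura's theorem on normal rings is the case $\arann_R(M)=R$. In all three theorems, normality can be replaced by the assumption that $M_\p$ has finite projective dimension whenever $\depth R_\p\leq1$.

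Section 5 contains the examples which prove optimality in Theorem \ref{intro-gorenstein}. We do not determine the best exponents in Theorems \ref{intro-cm} and \ref{intro-normal}. We do show that they cannot be bounded in terms of the dimension alone, even for normal surface singularities.
\end{chunk}

\section{Preliminaries}

In this section we fix notation and prove Proposition \ref{key}, on which all three theorems rest.

\begin{chunk}
\textbf{Conventions.} Until Section 5, $R$ is a commutative Noetherian local ring of dimension $d$ with total quotient ring $Q$. The letters $M$ and $N$ denote finitely generated modules, and $(-)^*=\Hom_R(-,R)$. We fix a resolution $(F,\partial)$ of $M$ by finitely generated free modules, with $\partial_i\colon F_i\to F_{i-1}$. Complexes are graded cohomologically, so $F_i$ sits in degree $-i$. We write $F_{[p,q]}$ for the complex $F_q\to\cdots\to F_p$ and $F_{\leq q}$ for the subcomplex $F_{[0,q]}$. The symbol $\tau$ is reserved for soft truncations.
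\end{chunk}

\begin{chunk}
\textbf{Stable annihilators.} The ideal $\sann_R(M)$ kills $\Ext^{i}_R(M,-)$ for $i>0$, and it equals $\ann_R\Ext^1_R(M,\Omega M)$; see \cite[Lemma 2.2]{DKT}. It therefore commutes with flat base change and defines the non-free locus of $M$. For $n\geq0$, put
\[
\fb_n(M)=\prod_{i=1}^n\ann_R\Ext^i_R(M,R).
\]
Empty products are equal to $R$. This ideal lets us descend from a syzygy to the module.

\begin{lemma}\label{descent}
Let $\gamma\colon F\to F$ be a chain map inducing $g\in\End_R(M)$. Assume that $\gamma_n\partial_{n+1}=\partial_{n+1}h\partial_{n+1}$ for some $n\geq0$ and some $h\colon F_n\to F_{n+1}$. Then $bg$ factors through a free module for every $b\in\fb_n(M)$.
\end{lemma}
\begin{proof}
The map $u=\gamma_n-\partial_{n+1}h$ satisfies $u\partial_{n+1}=0$. If $n=0$, it induces a map $M\to F_0$ which lifts $g$. If $n>0$, it defines a class in $\Ext^n_R(M,F_n)$. So for $b\in\ann_R\Ext^n_R(M,R)$ there is $h'\colon F_{n-1}\to F_n$ with $bu=h'\partial_n$. Then
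\[
b\gamma_{n-1}\partial_n=b\partial_nu=\partial_nh'\partial_n,
\]
and we apply induction to $b\gamma$.
\end{proof}
\end{chunk}

\begin{chunk}
\textbf{Annihilators of complexes.} For a complex $C$, let $\ann_{\DD(R)}C$ be the annihilator of its identity morphism in the derived category $\DD(R)$. The following facts are standard. Products of annihilators as in (1) appear already in Roberts' work \cite{Roberts}.

\begin{lemma}\label{complexes}
Let $C$ be a complex of $R$-modules.
\begin{enumerate}
\item If $C$ has bounded cohomology, then $\prod_i\ann_RH^i(C)\subseteq\ann_{\DD(R)}C$.
\item Let $I$ be a bounded complex of injective modules with $I^i=0$ for $i>q$. If $H^i(C)=0$ for $i\leq q$, then $\Hom_{\DD(R)}(C,I)=0$.
\item If $C=\tau^{[p,q]}\RHom_R(M,N)$ with $1\leq p\leq q\leq\infty$, then $\sann_R(M)\subseteq\ann_{\DD(R)}C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider an exact triangle $C'\to C\to C''\to$ in which $r'$ kills $C'$ and $r''$ kills $C''$. Then $r''1_C$ factors through $C'$, so $r'r''1_C=0$. Applying this to truncation triangles proves (1). For (2), replace $C$ by $\tau^{>q}C$, which has no nonzero chain map to $I$. For (3), an element of $\sann_R(M)$ acts on $\RHom_R(M,N)$ through a module $\Hom_R(P,N)$ in degree $0$, with $P$ free. The $R$-linear functor $\tau^{[p,q]}$ sends this module to zero.
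\end{proof}

\begin{definition}\label{ideals}
For a non-free module $M$, let $c=\max\{2,\grade\sann_R(M)\}$ and put
\[
\fa(M)=\prod_{i=c-1}^{d-1}\ann_R\Ext^i_R(M,M),\qquad
\fd(M)=\ann_{\DD(R)}\tau^{[c-1,d-1]}\RHom_R(M,M).
\]
For a free module, put $\fa(M)=\fd(M)=R$.
\end{definition}
By Lemma \ref{complexes}, the ideal $\fd(M)$ contains both $\fa(M)$ and $\sann_R(M)$.
\end{chunk}

\begin{chunk}
\textbf{Traces.} Normality will be used only through the trace of an endomorphism. Trace maps were applied to the Auslander-Reiten Conjecture by Huneke and Leuschke \cite{HL}. We never divide by the rank, so we need no assumption on the characteristic.

\begin{definition}
We say that $M$ \textit{has a trace} if $Q\otimes_RM$ is projective over $Q$ and the usual trace $\End_R(M)\to Q$ takes its values in $R$. We then denote this map by $\theta\colon\End_R(M)\to R$.
\end{definition}
For $x\in M$ and $\varphi\in M^*$, the endomorphism $\varphi(-)x$ has trace $\varphi(x)$.

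\begin{lemma}\label{trace}
Let $M$ be an $R$-module.
\begin{enumerate}
\item If $M_\p$ has finite projective dimension whenever $\depth R_\p\leq1$, then $M$ has a trace. In particular, every module over a normal ring has a trace.
\item If $M$ has a trace, then so does its completion $\widehat M$ over $\widehat R$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the Auslander-Buchsbaum formula shows that $M$ is free at the associated primes of $R$, so $Q\otimes_RM$ is projective. Write the trace of $f\in\End_R(M)$ as $a/z$ with $z$ a nonzerodivisor. If $a\notin zR$, then $a\notin zR_\p$ for some associated prime $\p$ of $R/zR$. As $\depth R_\p=1$, we can lift $f_\p$ to a finite free resolution of $M_\p$. The alternating sum of the traces of this lift lies in $R_\p$. It equals $a/z$, because the resolution splits over $Q\otimes_RR_\p\supseteq R_\p$. This is a contradiction.

In (2), the module $M[1/z]$ is projective for some nonzerodivisor $z$, which remains a nonzerodivisor on $\widehat R$. Traces on projective modules commute with base change, and $\End_R(M)$ generates $\End_{\widehat R}(\widehat M)$ as an $\widehat R$-module. The assertion follows.
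\end{proof}

For $r\in R$ and $\xi\in N$, let $r\otimes\xi\colon F\to F\otimes_RN$ be the chain map $x\mapsto rx\otimes\xi$.

\begin{proposition}\label{key}
Let $M$ be a non-free module which has a trace, let $\xi\in N$ and let $n\geq0$. Assume that the map $\xi\colon R\to N$ factors in $\DD(R)$ through a bounded complex $Y$ of injective modules such that
\[
Y^i=0\ \text{ for } i>d\qquad\text{and}\qquad H^i(\Hom_R(M,Y))=0\ \text{ for } i>n.
\]
Then for each $r\in\fd(M)$ there is a chain map $\gamma\colon F\to F\otimes_RN$ with the following properties.
\begin{enumerate}
\item We have $\gamma_i=0$ for $i>n$, and hence $\gamma_n\partial_{n+1}=0$.
\item For $m\geq0$ and $b\in\fb_{m+d}(M)$, the restriction of $b(r\otimes\xi-\gamma)$ to $F_{\leq m}$ is null-homotopic.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $y\in Y^0$ be a cycle representing the morphism $R\to Y$. Put $E=\Hom_R(F,M)\cong M\otimes_RF^*$, so that $\tau^{\leq0}E=\End_R(M)$. Let $c$ be as in Definition \ref{ideals}. The proper ideal $\sann_R(M)$ contains a nonzerodivisor, so $d\geq1$ and $c-2\leq d-1$.

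\textit{Step 1: extending the trace.} The obstruction to extending a morphism $\tau^{\leq i-1}E\to R$ to $\tau^{\leq i}E$ lies in $\Ext_R^{i+1}(H^i(E),R)$. For $1\leq i\leq c-2$ this group vanishes, as $H^i(E)$ is killed by an ideal of grade $c$. Thus $\theta$ extends to $\theta'\colon\tau^{\leq c-2}E\to R$. The obstruction to extending $\theta'$ to $\tau^{\leq d-1}E$ lies in
\[
\Hom_{\DD(R)}(\tau^{[c-1,d-1]}E,R[1]),
\]
which is killed by $r$. So $r\theta$ extends to $\tau^{\leq d-1}E\to R$. The composite of this extension with $R\to Y$ extends to $E$, since $\Hom_{\DD(R)}(\tau^{\geq d}E,Y[1])=0$ by Lemma \ref{complexes}(2). Morphisms to $Y$ in $\DD(R)$ are homotopy classes of chain maps. We have therefore found a chain map $\sigma\colon E\to Y$ whose restriction to $\End_R(M)$ is homotopic to $r\theta(-)y$.

\textit{Step 2: passing to the adjoint.} Since $Y$ is bounded and each $F_i$ has finite rank, there are natural isomorphisms $\Hom_R(F^*,Y)\cong F\otimes_RY$ and
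\[
\Hom_R(E,Y)\cong\Hom_R(M,F\otimes_RY)\cong F\otimes_R\Hom_R(M,Y).
\]
The complex $F/F_{\leq n}$ consists of free modules in degrees at most $-n-1$. By the assumption on $n$, its tensor product with $\Hom_R(M,Y)$ has no cohomology in degree $0$. After changing $\sigma$ by a homotopy, we may thus assume that it corresponds to a chain map
\[
\sigma'\colon M\to F_{\leq n}\otimes_RY\subseteq F\otimes_RY.
\]
Let $\pi\colon F\to M$ be the augmentation and put $f=r\otimes y-\sigma'\pi\colon F\to F\otimes_RY$.

\textit{Step 3: annihilating $f$.} View $M^*$ as a subcomplex of $F^*$ and put $X=F^*/M^*$. Then $H^i(X)=\Ext^i_R(M,R)$ for $i>0$, and $H^i(X)=0$ otherwise. As the $Y^i$ are injective, we have an exact sequence of complexes
\[
0\to\Hom_R(X,Y)\to F\otimes_RY\xrightarrow{\ \varepsilon\ }\Hom_R(M^*,Y)\to0.
\]
Let $v\colon M\to\Hom_R(M^*,Y)$ be adjoint to $x\otimes\varphi\mapsto r\varphi(x)y$. Then $\varepsilon\circ(r\otimes y)=v\pi$. On the other hand, $\varepsilon\sigma'$ is adjoint to
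\[
M\otimes_RM^*\to\End_R(M)\subseteq E\xrightarrow{\ \sigma\ }Y,
\]
so it is homotopic to $v$ by Step 1 and the formula $\theta(\varphi(-)x)=\varphi(x)$. Hence $\varepsilon f$ is null-homotopic. Since $\Hom_R(F,-)$ is exact, $f$ is homotopic to a chain map with values in $\Hom_R(X,Y)$. The restriction of that map to $F_{\leq m}$ defines an element of
\[
H^0\Hom_R(F_{\leq m},\Hom_R(X,Y))\cong\Hom_{\DD(R)}(X,I),\qquad I=\Hom_R(F_{\leq m},Y).
\]
Here $I$ is a bounded complex of injective modules which vanishes above degree $m+d$. By Lemma \ref{complexes}(2), the displayed module embeds in $\Hom_{\DD(R)}(\tau^{\leq m+d}X,I)$. By Lemma \ref{complexes}(1), it is killed by $\fb_{m+d}(M)$. So $bf$ is null-homotopic on $F_{\leq m}$ for every $b\in\fb_{m+d}(M)$.

\textit{Step 4: replacing $Y$ by $N$.} The functors $F_{\leq n}\otimes_R-$ and $F\otimes_R-$ preserve quasi-isomorphisms, so they can be applied to the morphism $Y\to N$. Represent the composite
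\[
F\xrightarrow{\ \sigma'\pi\ }F_{\leq n}\otimes_RY\to F_{\leq n}\otimes_RN
\]
by a chain map, and let $\gamma$ be its composite with the inclusion into $F\otimes_RN$. Then (1) holds. In $\DD(R)$, the map $r\otimes\xi-\gamma$ is the composite of $f$ with $F\otimes_RY\to F\otimes_RN$. By Step 3, the map in (2) is zero in $\DD(R)$. It is null-homotopic because $F_{\leq m}$ is a bounded complex of free modules.
\end{proof}
\end{chunk}

\section{Cohen-Macaulay Rings}

We now apply Proposition \ref{key} to an injective resolution of the canonical module. The theorems of this section and the next are trivial for free modules, so we assume in their proofs that $M$ is not free.

\begin{chunk}
\textbf{Gorenstein rings.}
\begin{theorem}\label{gorenstein}
Let $R$ be Gorenstein, let $M\neq0$ have a trace and put $n=d-\depth M$. Then
\[
\fa(M)\,\fb_n(M)\subseteq\fd(M)\,\fb_n(M)\subseteq\sann_R(M)\subseteq\fd(M).
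\]
\end{theorem}
\begin{proof}
The outer inclusions follow from Lemma \ref{complexes}. Let $r\in\fd(M)$ and $b\in\fb_n(M)$. We have $\Ext^i_R(M,R)=0$ for $i>n$, so $\fb_n(M)=\fb_d(M)$. For the same reason, Proposition \ref{key} applies with $N=R$, $\xi=1$ and $Y$ the minimal injective resolution of $R$. Let $g\in\End_R(M)$ be induced by the resulting chain map $\gamma\colon F\to F$.

Property (2) with $m=0$ says that $b(r-\gamma_0)$ maps $F_0$ into the image of $\partial_1$. Thus $br1_M=bg$. Since $\gamma_n\partial_{n+1}=0$, Lemma \ref{descent} shows that $bg$ factors through a free module.
\end{proof}

\begin{corollary}\label{gorenstein-corollary}
Assertions (1) and (2) of Theorem \ref{intro-gorenstein} hold.
\end{corollary}
\begin{proof}
In both cases $M$ has a trace by Lemma \ref{trace}. In (1), we have $n=0$, and $\grade\sann_R(M)$ is the codimension of the non-free locus. So the theorem reads $\fa(M)\subseteq\fd(M)=\sann_R(M)$. In (2), the ideal $\fa(M)\fb_n(M)$ is a product of at most $(d-1)+d$ ideals, each of which contains $\arann_R(M)$.
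\end{proof}
\end{chunk}

\begin{chunk}
\textbf{Rings of arbitrary type.} If $R$ is not Gorenstein, Proposition \ref{key} gives identities with coefficients in $\omega$, and these coefficients have to be removed. In the freeness criteria of \cite[Proposition 3.3]{KOT} and \cite[Lemma 2.3]{Kimura}, the analogous step is done by Nakayama's lemma. We use the determinant trick, applied to a matrix whose entries need not commute.

\begin{theorem}\label{cm}
Let $R$ be Cohen-Macaulay of type $\rho$, let $M\neq0$ have a trace and put $n=d-\depth M$. Then
\[
\fb_n(M)\,\bigl(\fa(M)\,\fb_{n+d}(M)\bigr)^{\rho}\subseteq\sann_R(M).
\]
\end{theorem}
\begin{proof}
All ideals in the statement commute with completion. By Lemma \ref{trace}(2) and faithful flatness, we may assume that $R$ has a canonical module $\omega$. Choose generators $\xi_1,\ldots,\xi_\rho$ of $\omega$ and let $K\subseteq R^\rho$ be their module of relations. For $v_1,\ldots,v_\rho\in K$, Cramer's rule shows that $\det(v_1,\ldots,v_\rho)$ kills $\omega$. As $\omega$ is faithful,
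\begin{equation}\label{det-zero}
\det(v_1,\ldots,v_\rho)=0.
\end{equation}

For $1\leq j\leq\rho$, let $s_j=r_jb_j$ with $r_j\in\fa(M)$ and $b_j\in\fb_{n+d}(M)$. The module $\omega$ has injective dimension $d$, and $\Ext^i_R(M,\omega)=0$ for $i>n$. So Proposition \ref{key} applies to $\xi_j\in\omega$ and $r_j$. Take $m=n$, write down the homotopy relation on $F_n$, and precompose it with $\partial=\partial_{n+1}$. The terms containing $\gamma_n$ and $\partial_n$ disappear, and we get
\[
s_j\partial\otimes\xi_j=(\partial\otimes1_\omega)h_j\partial
\]
for some $h_j\colon F_n\to F_{n+1}\otimes_R\omega$. Write $h_j=\sum_lh_{jl}\otimes\xi_l$ with $h_{jl}\colon F_n\to F_{n+1}$.

Let $Z\subseteq F_n$ be the image of $\partial$ and put $\Lambda=\End_R(Z)$. The elements
\[
q_{jl}=s_j\delta_{jl}-(\partial h_{jl})|_Z\in\Lambda
\]
satisfy $\sum_lq_{jl}(z)\otimes\xi_l=0$ in $F_n\otimes_R\omega$ for all $z\in Z$. Since $Q\otimes_RM$ is projective, $Q\otimes_RZ$ is a direct summand of $Q\otimes_RF_n$, and in particular it is projective. It follows that $\sum_lq_{jl}\otimes\xi_l=0$ in $\Lambda_Q\otimes_R\omega$, where $\Lambda_Q=Q\otimes_R\Lambda$. In other words, over $\Lambda_Q$ each row of the matrix $(q_{jl})$ is a sum of rows $\lambda v$ with $\lambda\in\Lambda_Q$ and $v\in K$.

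Now consider
\[
\Delta=\sum_{w\in\mathfrak{S}_\rho}\operatorname{sgn}(w)\,q_{1,w(1)}q_{2,w(2)}\cdots q_{\rho,w(\rho)}\in\Lambda.
\]
This expression is additive in each row. On rows $\lambda_1v_1,\ldots,\lambda_\rho v_\rho$ it takes the value $\lambda_1\cdots\lambda_\rho\det(v_1,\ldots,v_\rho)$. By \eqref{det-zero}, $\Delta$ vanishes in $\Lambda_Q$. As $Z$ is torsion-free, $\Lambda$ embeds in $\Lambda_Q$, and so $\Delta=0$.

The endomorphisms $(\partial h)|_Z$ with $h\in\Hom_R(F_n,F_{n+1})$ form an $R$-submodule of $\Lambda$ which is closed under multiplication. Expanding $\Delta=0$ therefore gives $s_1\cdots s_\rho1_Z=(\partial h)|_Z$ for some $h$. This says that $s_1\cdots s_\rho\partial=\partial h\partial$, and Lemma \ref{descent} yields $s_1\cdots s_\rho\,\fb_n(M)\subseteq\sann_R(M)$.
\end{proof}

\begin{corollary}
Theorem \ref{intro-cm} holds.
\end{corollary}
\begin{proof}
For (1), use Lemma \ref{trace} and count the factors in Theorem \ref{cm}. There are at most $d+\rho((d-1)+2d)$ of them. For (2), the module $Q\otimes_R\omega$ is projective of rank one and $\End_R(\omega)=R$, so $\omega$ has a trace. We have $n=0$ and $\fa(\omega)=R$. Finally, $\sann_R(\omega)=\tr(\omega)$ by \cite[Theorem 2.3]{DKT}.
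\end{proof}
\end{chunk}

\section{Normal Rings}

In this section $R$ need not be Cohen-Macaulay. As in \cite{Kimura}, a dualizing complex takes the place of the canonical module. The determinant is replaced by a nilpotence argument.

\begin{chunk}
\textbf{Nowhere vanishing elements.} Call $\xi\in N$ \textit{nowhere vanishing} if its image in $N\otimes_R\kappa(\p)$ is nonzero for every prime $\p$, where $\kappa(\p)$ is the residue field at $\p$. The next lemma is a form of the tensor nilpotence theorem of Hopkins and Neeman \cite{Hopkins,Neeman}; see also \cite{MT}. We adapt their argument to the statement we need.

\begin{lemma}\label{nilpotence}
Let $\xi\in N$ be nowhere vanishing. Call a chain map $g\colon A\to B$ between bounded complexes of finitely generated free modules $\xi$-null if $g\otimes\xi\colon A\to B\otimes_RN$ is null-homotopic. Then there is an integer $\ell\geq1$ such that every composite of $\ell$ maps which are $\xi$-null is null-homotopic.
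\end{lemma}
\begin{proof}
Say that a finitely generated module $T$ is \textit{good}, with bound $\ell$, if $g\otimes_RT=0$ in $\DD(R)$ for every composite $g$ of $\ell$ maps which are $\xi$-null. We must show that $R$ is good.

Let $0\to T'\to T\to T''\to0$ be exact, and let $g''\colon A\to B$ and $g'\colon B\to C$ satisfy $g''\otimes T''=0$ and $g'\otimes T'=0$. Then $g''\otimes T$ factors through $B\otimes T'\to B\otimes T$, and so $g'g''\otimes T=0$. Thus good modules are closed under extensions.

If $R$ is not good, a prime filtration shows that some $R/\p$ is not good. Choose $\p$ maximal with this property. There is a linear form on $N\otimes_R\kappa(\p)$ which is nonzero on $\xi$. Clearing denominators gives a map $N\to R/\p$ sending $\xi$ to the class of an element $z\notin\p$. Consequently $z(g'\otimes R/\p)=0$ for every $\xi$-null map $g'$.

The module $R/(\p+zR)$ has a prime filtration by primes strictly containing $\p$. So it is good, say with bound $\ell$. Let $g\colon A\to B$ be a composite of $\ell$ maps which are $\xi$-null. The exact triangle
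\[
B\otimes R/\p\xrightarrow{\ z\ }B\otimes R/\p\to B\otimes R/(\p+zR)\to
\]
shows that $g\otimes R/\p=zu$ for a morphism $u$ in $\DD(R)$. For any $\xi$-null map $g'\colon B\to C$ we get $g'g\otimes R/\p=z(g'\otimes R/\p)u=0$. Hence $R/\p$ is good, a contradiction.
\end{proof}

\begin{lemma}\label{test-element}
If $R$ is complete, there are a finitely generated module $N$ and a nowhere vanishing $\xi\in N$ such that $\xi\colon R\to N$ factors in $\DD(R)$ through a bounded complex $Y$ of injective modules with $Y^i=0$ for $i>d$.
\end{lemma}
\begin{proof}
Choose a dualizing complex $D$ consisting of injective modules in degrees $0,\ldots,d$. Let $L\to D$ be a quasi-isomorphism, where $L$ is a bounded above complex of finitely generated free modules. Let $P\subseteq L$ be the bounded subcomplex formed by the terms of degree at least $0$. Put
\[
Y=\Hom_R(P,D),\qquad W=\Hom_R(P,L),\qquad N=\coker(W^{-1}\to W^0).
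\]
Then $Y$ is a bounded complex of injective modules vanishing above degree $d$, and $W\to Y$ is a quasi-isomorphism. The inclusion $P\to L$ is a cycle in $W^0$; let $\xi$ be its class in $N$. The chain maps $R\to W\to N$ give the required factorisation.

If $\xi$ vanishes in $N\otimes_R\kappa(\p)$, then $P\otimes_R\kappa(\p)\to L\otimes_R\kappa(\p)$ is null-homotopic. This map is surjective on cohomology in degrees $i\geq0$, so $H^i(L\otimes_R\kappa(\p))=0$ for all $i\geq0$. However, $D_\p$ is a dualizing complex for $R_\p$, so it is not acyclic. If $i$ is the largest degree with $H^i(D_\p)\neq0$, then $i\geq0$ and $H^i(L\otimes_R\kappa(\p))\cong H^i(D_\p)\otimes_{R_\p}\kappa(\p)\neq0$. Thus $\xi$ is nowhere vanishing.
\end{proof}
\end{chunk}

\begin{chunk}
\textbf{The uniform exponent.} Together with Lemma \ref{trace}(1), the following theorem proves Theorem \ref{intro-normal}.

\begin{theorem}\label{uniform}
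For every Noetherian local ring $R$ there is an integer $\ell\geq1$ such that
\[
\fb_{d+\ell}(M)\,\bigl(\fa(M)\,\fb_{2d+2\ell-1}(M)\bigr)^{\ell}\subseteq\sann_R(M)
\]
for every module $M$ which has a trace. In particular, $\arann_R(M)^e\subseteq\sann_R(M)$ for all such $M$, with $e=(\ell+1)(3d+2\ell)$.
\end{theorem}
\begin{proof}
As in Theorem \ref{cm}, we may assume that $R$ is complete. Take $N$, $\xi$ and $Y$ from Lemma \ref{test-element}, and $\ell$ from Lemma \ref{nilpotence}. None of these depends on $M$. Put $m=d+2\ell-1$. For $1\leq j\leq\ell$, let $s_j=r_jb_j$ with $r_j\in\fa(M)$ and $b_j\in\fb_{m+d}(M)$.

Proposition \ref{key} applies with $n=d$. For each $j$, it gives maps $h_i\colon F_i\to F_{i+1}\otimes_RN$ for $i\leq m$ such that
\begin{equation}\label{window}
s_j\otimes\xi=(\partial_{i+1}\otimes1_N)h_i+h_{i-1}\partial_i\quad\text{on }F_i,\qquad d<i\leq m.
\end{equation}
For $0\leq j\leq\ell$, put $B_j=F_{[d+j,\,d+j+\ell]}$. For $j\geq1$, let $g_j\colon B_{j-1}\to B_j$ be multiplication by $s_j$ on the terms common to both complexes, and zero elsewhere. This is a chain map. The common terms $F_i$ all have $d<i\leq m$, so \eqref{window} shows that $g_j$ is $\xi$-null.

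Hence $g_\ell\cdots g_1\colon B_0\to B_\ell$ is null-homotopic. The only term common to $B_0$ and $B_\ell$ is $F_{d+\ell}$, and on it we obtain $s_1\cdots s_\ell=\partial_{d+\ell+1}h+h'\partial_{d+\ell}$ for some $h$ and $h'$. Therefore
\[
s_1\cdots s_\ell\,\partial_{d+\ell+1}=\partial_{d+\ell+1}\,h\,\partial_{d+\ell+1},
\]
and Lemma \ref{descent} gives the first assertion. The second follows by counting factors.
\end{proof}
\end{chunk}

\section{Examples}

We now give lower bounds for the exponents. Except in Example \ref{ex-type}, we work with standard graded $\CC$-algebras $R$ and finitely generated graded modules. The two annihilators are then homogeneous, so our conclusions about them also hold over the local ring at the irrelevant ideal $R_+$. The trace ideal $\tr(M)$ is the image of the evaluation map $M\otimes_RM^*\to R$.

\begin{chunk}
\textbf{Tensor products.} Fix a standard graded polynomial ring $A$ over $\CC$ and a variable $t$ of $A$. By a \textit{pair} $(R,M)$ we mean a standard graded $\CC$-algebra $R$ with a graded homomorphism $A\to R$, together with a nonzero graded $R$-module $M$, such that $R$ and $M$ are free over $A$. We call the pair \textit{split} if, for $N=M$ and for $N=R$, the $A$-module $\Hom_R(M,N)$ is flat and
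\[
\RHom_R(M,N)\cong\Hom_R(M,N)\oplus C\quad\text{in }\DD(A),
\]
where $H^i(C)=0$ for $i\leq0$ and $t\in\ann_{\DD(A)}C$. This implies $t\in\arann_R(M)$.

\begin{lemma}\label{split}
A pair $(R,M)$ is split in each of the following cases.
\begin{enumerate}
\item We have $A=\CC[t]$ and $t\in\arann_R(M)$.
\item We have $t\in\sann_R(M)$, the modules $\End_R(M)$ and $M^*$ are free over $A$, and $\Ext^i_R(M,M\oplus R)=0$ for $0<i<\dim A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Over $\CC[t]$, torsion-free modules are flat, and every object of the derived category is the sum of its shifted cohomology modules. This proves (1). In (2), put $C=\tau^{>0}\RHom_R(M,N)$. It is killed by $t$ by Lemma \ref{complexes}(3), and its cohomology lies in degrees at least $\dim A$. Since $A$ has global dimension $\dim A$, the connecting morphism $C\to\Hom_R(M,N)[1]$ vanishes in $\DD(A)$ by Lemma \ref{complexes}(2). (The proof of that lemma does not use that the ring is local.)
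\end{proof}

\begin{proposition}\label{tensor}
Let $(R_j,M_j)$ be split pairs with $\tr(M_j)\subseteq(R_j)_+^{e_j}$ and $e_j\geq1$, for $1\leq j\leq s$. Put
\[
R=R_1\otimes_A\cdots\otimes_AR_s,\qquad M=M_1\otimes_A\cdots\otimes_AM_s,\qquad e=e_1+\cdots+e_s.
\]
Then $(R,M)$ is split, $t\in\arann_R(M)$ and $t^{e-1}\notin\sann_R(M)$.
\end{proposition}
\begin{proof}
Let $F^{(j)}$ be a resolution of $M_j$ by finitely generated free $R_j$-modules. The tensor product of these over $A$ is a free resolution of $M$. Take $N_j=M_j$ for all $j$, or $N_j=R_j$ for all $j$, and let $N$ be their tensor product. Then $\RHom_R(M,N)$ is the tensor product over $A$ of the complexes $\Hom_{R_j}(F^{(j)},N_j)$. These consist of free $A$-modules and $A$ has finite global dimension, so this is also their derived tensor product.

Expanding it gives the flat module $\bigotimes_j\Hom_{R_j}(M_j,N_j)$ plus a complex $C$ which is killed by $t$ in $\DD(A)$. There is no cohomology in negative degrees, and $H^0(C)=0$ because $t$ is a nonzerodivisor on $\Hom_R(M,N)$. Thus $(R,M)$ is split.

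We also obtain $M^*=\bigotimes_jM_j^*$, whence $\tr(M)=\prod_j\tr(M_j)R\subseteq R_+^e$. An element $r\in\sann_R(M)$ satisfies $rM\subseteq\tr(M)M\subseteq R_+^eM$. This fails for $r=t^{e-1}$, as one sees by multiplying a nonzero element of $M$ of least degree.
\end{proof}
\end{chunk}

\begin{chunk}
\textbf{Optimality for Gorenstein rings.} We use the following standard facts on Veronese rings. Let $S=\CC[x_1,\ldots,x_c]$ with $c\geq2$, fix $q\geq2$, and let $S_{\langle i\rangle}$ be the span of the forms of degree congruent to $i$ modulo $q$. The ring $V=S_{\langle0\rangle}$, regraded to be standard, is a Cohen-Macaulay isolated singularity with canonical module $S_{\langle-c\rangle}$ (see \cite[Exercise 3.6.21]{BH}). Each $S_{\langle i\rangle}$ is maximal Cohen-Macaulay, and $\Hom_V(S_{\langle i\rangle},S_{\langle j\rangle})=S_{\langle j-i\rangle}$.

Put $U=S_{\langle1\rangle}$. Then $\tr(U)=US_{\langle-1\rangle}=V_+$. For $u\in U$ and $v\in S_{\langle-1\rangle}$, multiplication by $uv$ factors as $U\xrightarrow{v}V\xrightarrow{u}U$. So $V_+\subseteq\sann_V(U)$.

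\begin{example}\label{ex-mcm}
\textbf{The exponent $d-c+1$.} Let $2\leq c\leq d$. There are a normal Gorenstein ring $R$ of dimension $d$ and a maximal Cohen-Macaulay module $M$, with non-free locus of codimension $c$, such that $\arann_R(M)^{d-c}\not\subseteq\sann_R(M)$.
\end{example}
\begin{proof}
Take $q=c$, so that $V$ is Gorenstein. Let $A=\CC[t_1,\ldots,t_{c-1}]$ with $t_i=x_i^c-x_c^c$, and $t=t_1$. The $t_i$ form a regular sequence on $S$, so every $S_{\langle i\rangle}$ is free over $A$.

We have $\Ext_V^{>0}(U,V)=0$. We claim that $\Ext^i_V(U,U)=0$ for $0<i<c-1$. Otherwise take the least such $i$ with $\Ext^i_V(U,U)\neq0$. Applying $\Hom_V(-,U)$ to a free resolution of $U$ gives an exact sequence
\[
0\to V\to U^{a_0}\to\cdots\to U^{a_i}\to T\to0,
\]
where $T$ contains the nonzero finite length module $\Ext^i_V(U,U)$. But the depth lemma gives $\depth T\geq c-i-1>0$. This proves the claim, and $(V,U)$ is split by Lemma \ref{split}(2).

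Let $(R,M)$ be the tensor product of $s=d-c+1$ copies of $(V,U)$. By Proposition \ref{tensor}, $t\in\arann_R(M)$ and $t^{d-c}\notin\sann_R(M)$. Modulo the regular sequence $t_1,\ldots,t_{c-1}$, the ring $R$ is a tensor product over $\CC$ of $s$ Gorenstein rings of dimension one, and $M$ is a tensor product of maximal Cohen-Macaulay modules over them. So $R$ is Gorenstein of dimension $s+c-1=d$, and $M$ is maximal Cohen-Macaulay.

Each of the $s$ copies of $V_+$ defines a closed subset of $\Spec R$ of dimension $s-1=d-c$. The module $M$ is locally free outside their union. It is not free at any point of the union, since this is the zero set of $\tr(M)$.

It remains to prove normality. The ring $R$ is the ring of invariants of $(\mathbb{Z}/c)^s$ acting on the complete intersection $\widetilde R=S\otimes_A\cdots\otimes_AS$. The closed fibres of the flat map $\Spec S\to\Spec A$ are the curves $x_i^c=x_c^c+a_i$ ($i<c$). Each is smooth away from the finitely many points where $x_1\cdots x_{c-1}=0$, and the general fibre is smooth by generic smoothness. Therefore the non-smooth locus of $\Spec\widetilde R\to\Spec A$ lies over a proper closed subset of $\Spec A$ and has positive codimension in each fibre. It thus has codimension at least $2$. By Serre's criterion $\widetilde R$ is normal, and hence so is $R$.
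\end{proof}

For $c=2$ we have $V\cong\CC[t,x,y]/(xy-t^2)$ and $U\cong(t,x)$. Taking $d=3$ gives the example in the Introduction.

\begin{example}\label{ex-all}
\textbf{The exponent $2d-1$.} Let $d\geq2$ and let $R$ be the ring of Example \ref{ex-mcm} with $c=2$. There is an $R$-module $M$ with $t\in\arann_R(M)$ and $t^{2d-2}\notin\sann_R(M)$.
\end{example}
\begin{proof}
Let $U'\subseteq U$ be spanned by the forms of odd degree at least $3$. As $U/U'$ has finite length, $(U')^*=U^*=U$ and $\tr(U')=V_+^2$. The odd part of the Hilbert-Burch resolution of $(x_1,x_2)^3$ is an exact sequence
\[
0\to U^{\oplus3}\to V^{\oplus4}\to U'\to0.
\]
So $V_+$ kills $\Ext_V^i(U',-)$ for $i\geq2$. The transposed Hilbert-Burch matrix $S(-1)^{\oplus4}\to S^{\oplus3}$ has a cokernel with Hilbert series $3+2z+z^2$, so it is surjective in degrees at least $3$. Since $\Hom_V(U,U')=V_+$, we have
\[
\Ext^1_V(U',V)=\coker(V^{\oplus4}\to U^{\oplus3}),\qquad\Ext^1_V(U',U')=\coker((U')^{\oplus4}\to V_+^{\oplus3}).
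\]
In the grading of $S^{\oplus3}$, the first is concentrated in degree $1$ and the second in degree $2$. Hence both are killed by $V_+$, and $(V,U')$ is split by Lemma \ref{split}(1).

Let $M'$ be the tensor product of $d-1$ copies of $U'$. By Proposition \ref{tensor}, the pair $(R,M')$ is split and $t^{2d-3}\notin\sann_R(M')$. The module $M'$ embeds in the module of Example \ref{ex-mcm}, so it is torsion-free over the domain $R$. Homogeneous generators of $(M')^*$ therefore define an injection $\iota\colon M'\to P$ into a free module, with $\iota^*$ surjective. Define $M$ by
\[
0\to M'\xrightarrow{\ t\iota\ }P\to M\to0.
\]
If $t^{2d-2}\in\sann_R(M)$, it kills the class of this sequence, so $t^{2d-2}1_{M'}=h\circ t\iota$ for some $h\colon P\to M'$. Cancelling $t$ gives $t^{2d-3}\in\sann_R(M')$, which is false.

We now check that $t\in\arann_R(M)$. It kills $\Ext^1_R(M,R)=(M')^*/t(M')^*$, and it kills $\Ext^{i+1}_R(M,R)=\Ext^i_R(M',R)$ for $i>0$. Next, $\RHom_R(M',M)$ is the cone of
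\[
t\iota_*\colon\End_R(M')\oplus C\to\Hom_R(M',P)\oplus C',
\]
where we use the decompositions in $\DD(A)$ coming from the split pair $(R,M')$. Every component involving $C$ or $C'$ is zero, being a multiple of $t$. Hence
\[
\RHom_R(M',M)\cong H\oplus C'\oplus C[1],
\]
where $H$ is the image of $\Hom_R(M',P)\to\Hom_R(M',M)$. It follows that $t$ kills $\Ext^{i+1}_R(M,M)=\Ext^i_R(M',M)$ for $i>0$, and that $t\Hom_R(M',M)=tH$. Every map $M'\to P$ extends along $\iota$, so precomposition with $t\iota$ maps $\Hom_R(P,M)$ onto $tH$. Thus $\Ext^1_R(M,M)=\Hom_R(M',M)/tH$ is also killed by $t$.
\end{proof}
These two examples complete the proof of Theorem \ref{intro-gorenstein}.
\end{chunk}

\begin{chunk}
\textbf{Dependence on the ring.} If either hypothesis on $R$ in Theorem \ref{intro-gorenstein}(2) is dropped, no exponent depending only on $d$ exists.

\begin{example}
\textbf{Normal surfaces.} For each $s\geq1$, there is a normal ring $R$ of dimension $2$ whose canonical module satisfies $\arann_R(\omega)^{s-1}\not\subseteq\sann_R(\omega)$.
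\end{example}
\begin{proof}
Take $c=2$ and $q=3$. Then $U$ is the canonical module of $V$, so $\Ext^1_V(U,U)=0$. The Koszul complex on $x_1,x_2$ gives an exact sequence $0\to S_{\langle2\rangle}\to V^{\oplus2}\to U\to0$, from which $\Ext^1_V(U,V)=U/(x_1V+x_2V)=0$.

Let $A=\CC[t,t']$. For $1\leq j\leq s$, let $R_j$ be $V$ with the $A$-algebra structure given by $t+jt'\mapsto x_1^3$ and $t-jt'\mapsto x_2^3$. The pairs $(R_j,U)$ are split by Lemma \ref{split}(2). Let $(R,M)$ be their tensor product. Then $R$ is finite and free over $A$, and
\[
M\cong\bigotimes_j\Hom_A(R_j,A)\cong\Hom_A(R,A)\cong\omega.
\]
Proposition \ref{tensor} gives the claim about the annihilators. Finally, adjoin to $A$ cube roots of the $2s$ pairwise non-proportional linear forms $t\pm jt'$. The resulting ring is Cohen-Macaulay and regular away from the origin, hence normal. Its ring of invariants under $(\mathbb{Z}/3)^s$ is $R$, which is therefore normal.
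\end{proof}

\begin{example}
\textbf{Reduced curves.} Let $A=\CC[t]$, $R_1=A[x]/(x^2-tx)$ and $M_1=R_1/(x)$. Then $\tr(M_1)=(t-x)$, and multiplication by $t$ factors as $M_1\xrightarrow{t-x}R_1\to M_1$. So this pair is split by Lemma \ref{split}(1). The tensor product $(R,M)$ of $s$ copies consists of a reduced complete intersection of dimension one and a maximal Cohen-Macaulay module. By Proposition \ref{tensor}, $\arann_R(M)^{s-1}\not\subseteq\sann_R(M)$.
\end{example}

Our last example shows that the power $\rho$ in the product formula of Theorem \ref{cm} cannot be lowered.

\begin{example}\label{ex-type}
\textbf{The type.} Let $B=\CC[x,y]/(x,y)^\rho$, let $R'=B[[\alpha,\beta,t,u]]/(\alpha\beta-tu)$ and let $M'=(\alpha,t)$. The $2$-periodic resolution of $M'$ shows, for $i>0$, that $\Ext^i_{R'}(M',R')=0$, and that $\Ext^i_{R'}(M',M')$ is zero for odd $i$ and is $R'/(\alpha,\beta,t,u)=B$ for even $i$. The element $z=u-t+x$ is regular on $R'$ and $M'$. The ring $R=R'/zR'$ is Cohen-Macaulay of dimension $2$ and type $\rho$, and $M=M'/zM'$ is maximal Cohen-Macaulay and free on the punctured spectrum. The long exact sequences for multiplication by $z$ give $\Ext^{>0}_R(M,R)=0$ and
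\[
\Ext^1_R(M,M)\cong(0:_Bx)=(x,y)^{\rho-1},\qquad\Ext^2_R(M,M)\cong B/xB=\CC[y]/(y^\rho).
\]
Thus every $\fb_i(M)$ equals $R$ and $y\in\fa(M)$, while $y^{\rho-1}\notin\sann_R(M)$.
\end{example}
\end{chunk}

\end{document}
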